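\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{xspace}

\newcommand{\OLP}{\textsc{Ordered Level Planarity}\xspace}
\newcommand{\G}{\mathcal G}
\newcommand{\lL}{\mathsf l}
\newcommand{\lR}{\mathsf r}
\newcommand{\lX}{\mathsf x}
\newcommand{\reach}{\rightsquigarrow}

\title{Ordered Level Planarity: Degrees, Width and Span}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In \OLP, the vertices of a graph lie at given points, and the edges must be drawn as non-crossing $y$-monotone curves. Klemz and Rote showed that the problem is $\mathcal{NP}$-complete for maximum degree~2 and level-width~2, and they identified three easy cases. We classify its complexity under every combination of bounds on the in-degree, the out-degree, the level-width and the span, that is, the largest difference between the levels of two adjacent vertices.

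If the in-degree or the out-degree is at most~1, the problem can be solved in $O(n\log n)$ time. For span~2 it can be solved in quadratic time, and the exponent is optimal under the Strong Exponential Time Hypothesis. For span~3 it is $\mathcal{NP}$-complete, even on disjoint unions of paths. Under the Exponential Time Hypothesis, the optimal running time is $2^{\Theta(\sqrt{n\log n})}$ for every fixed span of at least~3, and $2^{\Theta(n)}$ for unbounded span, even at level-width~2. The last lower bound carries over to \textsc{Geodesic Planarity}, \textsc{Bi-Monotonicity} and \textsc{T-Level Planarity}.
\end{abstract}

\section{Introduction}

This paper classifies the complexity of \OLP with respect to four parameters. We first review the problem and its relatives, and then the problems from which our lower bounds are derived.

\textbf{Level Planarity:}
Let $G=(V,E)$ be a simple directed graph with $n$ vertices, and let $\gamma$ map $V$ onto $\{0,\dots,h\}$ so that $\gamma$ increases along every edge. The sets $V_t=\gamma^{-1}(t)$ are the \emph{levels}, and the size of a largest level is the \emph{level-width}~$\lambda$. The \emph{span} of an edge $(u,v)$ is $\gamma(v)-\gamma(u)$, and $\sigma$ denotes the largest span. Instances with $\sigma=1$ are called \emph{proper}. We write $\Delta^-$, $\Delta^+$ and $\Delta$ for the maximum in-degree, out-degree and total degree. In \textsc{Level Planarity} one seeks a crossing-free drawing with $y$-monotone edges that puts each level $V_t$ on the horizontal line $L_t$ at height~$t$. This takes linear time~\cite{JLM}. Bounded span has also been studied in settings where the levels are not part of the input~\cite{Angelini,Bekos}.

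\textbf{Ordered Level Planarity:}
An \emph{ordered level graph} $\G=(G,\gamma,\chi)$ comes with a total order $\chi$ on every level. \OLP asks for a drawing as above in which each level appears from left to right in the order~$\chi$. We simply call this a \emph{drawing} of~$\G$. Prescribing the exact vertex positions leads to the same problem. Klemz and Rote~\cite{KR} introduced it and proved that it is $\mathcal{NP}$-complete for $\Delta=\lambda=2$, and solvable in linear time if $\lambda=1$, if $\Delta^-=\Delta^+=1$, or if $\sigma=1$.

Their reduction needs vertices of in-degree~2, vertices of out-degree~2, and edges of unbounded span. Two ranges therefore lie between their hard case and their easy cases: the instances in which only one of $\Delta^-$ and $\Delta^+$ is~1, and the instances of constant span $\sigma\ge2$.

\textbf{Constraints and Parameters:}
Br\"uckner and Rutter~\cite{BR} allow partial orders on the levels. They solve this problem, \textsc{Constrained Level Planarity}, in polynomial time for graphs with a single source. This covers one rooted tree, but not a forest. Klemz and Sieper~\cite{KS} show fixed-parameter tractability in the vertex cover number. Bla\v zej, Klemz, Klesen, Sieper, Wolff and Zink~\cite{Blazej} prove that \OLP is XNLP-complete when parameterized by the number of levels.

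\textbf{Satisfiability, Orthogonal Vectors and Parity Cycles:}
We call a CNF formula \emph{bounded} if each clause has at most three literals and each literal occurs in at most two clauses. A 3-CNF formula can be made bounded with a linear increase in size, by replacing the occurrences of each variable with new variables linked in a cycle of implications~\cite{Tovey}. Hence, satisfiability of bounded formulas with $N$ variables is $\mathcal{NP}$-complete. By the sparsification lemma~\cite{IPZ}, it cannot be decided in time $2^{o(N)}$ unless the Exponential Time Hypothesis (ETH) fails.

\textsc{Orthogonal Vectors} asks, for $u_1,\dots,u_N,w_1,\dots,w_N\in\{0,1\}^d$, whether some $u_i$ is orthogonal to some~$w_j$. The Strong Exponential Time Hypothesis (SETH) excludes time $N^{2-\varepsilon}d^{O(1)}$ for every $\varepsilon>0$~\cite{Williams}.

\textsc{Parity Cycle} asks whether a digraph with $N$ nodes, each having a \emph{priority} in $\{0,\dots,2N\}$, contains a directed cycle whose smallest priority is even. Once unreachable states are removed, this is the nonemptiness problem for parity automata. King, Kupferman and Vardi~\cite{KKV} solve it within a logarithmic factor of linear time. We know of no linear-time algorithm.

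\textbf{Main results:}
We settle both missing ranges, and we determine the running time in each case up to the precision stated below.

\begin{theorem}\label{thm:main}
Fix $\bar\Delta^-,\bar\Delta^+,\bar\lambda,\bar\sigma\in\{1,2,\dots\}\cup\{\infty\}$ and let $\delta=\min\{\bar\Delta^-,\bar\Delta^+\}$. Restrict \OLP to the instances with $\Delta^-\le\bar\Delta^-$, $\Delta^+\le\bar\Delta^+$, $\lambda\le\bar\lambda$ and $\sigma\le\bar\sigma$.
\begin{enumerate}[(a)]
\item If $\delta\ge2$, $\bar\lambda\ge2$ and $\bar\sigma=\infty$, the problem is $\mathcal{NP}$-complete. It can be solved in time $2^{O(n)}$, but under ETH not in time $2^{o(n)}$.
\item If $\delta\ge2$, $\bar\lambda=\infty$ and $3\le\bar\sigma<\infty$, it is $\mathcal{NP}$-complete. It can be solved in time $2^{O(\sqrt{n\log n})}$, but under ETH not in time $2^{o(\sqrt{n\log n})}$.
\item If $\delta\ge2$, $\bar\lambda=\infty$ and $\bar\sigma=2$, it can be solved in time $O(n^2)$, but under SETH not in time $O(n^{2-\varepsilon})$ for any $\varepsilon>0$.
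\item If $\delta=1<\max\{\bar\Delta^-,\bar\Delta^+\}$, $\bar\lambda\ge2$ and $\bar\sigma=\infty$, it can be solved in time $O(n\log n)$, and \textsc{Parity Cycle} reduces to it in linear time.
\item In all other cases it can be solved in linear time.
\end{enumerate}
All hardness statements hold even if $G$ is a disjoint union of (oriented) paths.
\end{theorem}

The theorem of Klemz and Rote consists of the $\mathcal{NP}$-completeness in~(a) and three subcases of~(e). By the last sentence of Theorem~\ref{thm:main}, an additional bound of 2 or more on $\Delta$ does not change the classification. A logarithmic gap remains in~(d): we do not know whether linear time is possible there.

The algorithms appear in Sections~\ref{sec:forests} and~\ref{sec:span}. Section~\ref{sec:strands} develops one gadget from which Section~\ref{sec:hard} derives the lower bounds in (a), (b) and~(c). Since \OLP is a source of reductions, we also obtain lower bounds for three other problems; see~\cite{KR} for their definitions.

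\begin{theorem}\label{thm:others}
Under ETH, none of the following problems can be solved in time $2^{o(n)}$: \textsc{Geodesic Planarity} for perfect matchings and any fixed symmetric set of at least four rational directions; \textsc{Bi-Monotonicity} for perfect matchings; \textsc{T-Level Planarity} for maximum degree~2 and level-width~4.
\end{theorem}

\textbf{Conventions:}
After a linear-time planarity test, our algorithms may assume that $G$ is planar. Then any $k$ vertices induce at most $3k$ edges. Let $X_t$ consist of $V_t$ and the edges $(u,v)$ with $\gamma(u)<t<\gamma(v)$. An edge that meets $L_t$ is represented in $X_t$ by itself or by an endpoint. A drawing exists if and only if the sets $X_t$ have linear orders $<_t$ extending $\chi$ such that, for each $t$, no two edges meeting both $L_t$ and $L_{t+1}$ appear in strictly opposite orders in $<_t$ and $<_{t+1}$. Indeed, given such orders, we can draw the edges straight between consecutive lines.

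\section{Rooted Forests}\label{sec:forests}

In this section $\Delta^-\le1$, so $G$ is a forest of trees that grow upward from their roots. The case $\Delta^+\le1$ follows by turning the instance upside down. We identify every edge in $X_t$ with its upper endpoint. Thus $X_t$ consists of $V_t$ and the vertices above $L_t$ whose parent is below~$L_t$.

A \emph{level arc} leads from a vertex to its right neighbor on the same level. Let $G_t$ be the subgraph of $G$ induced by $V_t\cup\dots\cup V_h$. The digraph $H_t$ has the same vertices as $G_t$. It contains the level arcs between them, and every edge of $G_t$ in both directions. For $x,y\in X_t$ we write $x\reach_t y$ if $y$ is reachable from $x$ in~$H_t$.

\begin{lemma}\label{lem:char}
An ordered level graph with $\Delta^-\le1$ has a drawing if and only if, for every $t$, no strong component of $H_t$ contains two vertices of~$X_t$.
\end{lemma}

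\begin{proof}
Let $Y_t\subseteq X_{t+1}$ be the set of upper endpoints of the edges that meet both $L_t$ and $L_{t+1}$. For $x\in Y_t$, let $\pi(x)\in X_t$ be the parent of $x$ if that parent lies in $V_t$, and let $\pi(x)=x$ otherwise. The edge entering $x$ is represented by $x$ in $X_{t+1}$ and by $\pi(x)$ in~$X_t$. Cutting a walk in $H_t$ at its visits to $V_t$ shows the following.
\begin{quote}
$(\ast)$ The relation $\reach_t$ is the reflexive and transitive closure of the level arcs on $V_t$ and the pairs $(\pi(x),\pi(y))$ with $x,y\in Y_t$ and $x\reach_{t+1}y$.
\end{quote}

\textbf{Necessity:}
Consider a drawing with orders $<_t$. We show by downward induction that $x\reach_t y$ implies $x\le_t y$. This is clear for $t=h$. For smaller $t$ it suffices to check the pairs in $(\ast)$. Level arcs point to the right. If $x,y\in Y_t$ and $x\reach_{t+1}y$, then $x\le_{t+1}y$, and $\pi(x)\le_t\pi(y)$ because the edges entering $x$ and $y$ do not cross. Hence $\reach_t$ is antisymmetric, which is the stated condition.

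\textbf{Sufficiency:}
Now every $\reach_t$ is a partial order. We choose linear extensions $<_t$ from the bottom to the top, starting with an arbitrary one. Given $<_t$, sort the vertices $x\in Y_t$ by the position of $\pi(x)$ in $<_t$, and break ties by some linear extension of $\reach_{t+1}$. By $(\ast)$, this order extends the restriction of $\reach_{t+1}$ to~$Y_t$. Its union with the strict part of $\reach_{t+1}$ is acyclic, since by transitivity a cycle could be shortened to one inside~$Y_t$. Let $<_{t+1}$ be a linear extension of this union. It respects $\chi$ because of the level arcs. Moreover, $\pi(x)<_t\pi(y)$ implies $x<_{t+1}y$, so no two edges appear in opposite orders.\qed
\end{proof}

\begin{lemma}\label{lem:forest}
For $\Delta^-\le1$, \OLP can be solved in time $O(n\log n)$, and also in time $O(\sigma^3n)$.
\end{lemma}

\begin{proof}
We test the condition of Lemma~\ref{lem:char} for $t=h,\dots,0$.

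\textbf{Arbitrary span:}
The digraphs $H_h,\dots,H_0$ arise by inserting $O(n)$ arcs in a known order. For such a sequence, an algorithm of Tarjan~\cite{Tarjan} reports in $O(n\log n)$ time which strong components merge after each insertion. We replay the merges in a union-find structure and store for each component how many vertices of $X_t$ it contains. Each vertex enters and leaves $X_t$ at most once. When passing from $t+1$ to $t$, we first update the counters of these vertices and then perform the merges. We reject as soon as a counter exceeds~1.

\textbf{Bounded span:}
Call the nonempty sets $X_t\cap V_j$ the \emph{rows} of~$X_t$. There are at most $\sigma$ rows, and each vertex reaches everything to its right in its row. Thus $\reach_t$ is described by a table that lists, for every $x\in X_t$ and every row, the leftmost vertex of that row reachable from $x$, if there is one.

Suppose that the table for $t+1$ is known. Keep the entries of the vertices $x\in Y_t$, and replace each entry by the first vertex of $Y_t$ at or after it in its row, if any. Together with the pairs of consecutive vertices of $Y_t$ in each row, this gives $O(\sigma|X_{t+1}|)$ pairs that generate $\reach_{t+1}$ on~$Y_t$. Apply $\pi$ to them, discard loops, and add the level arcs on~$V_t$. By $(\ast)$, the resulting digraph generates~$\reach_t$. If it has a cycle, we reject. Otherwise we fill in the table for $t$ in reverse topological order, in time $O(\sigma)$ per vertex and arc. As $\sum_t|X_t|\le\sigma n$, the total time is $O(\sigma^3n)$.\qed
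\end{proof}

A linear-time algorithm for unbounded span would have consequences outside graph drawing.

\begin{lemma}\label{lem:parity}
Given an instance $D$ of \textsc{Parity Cycle}, one can construct in linear time an ordered level graph that has no drawing if and only if $D$ is a yes-instance. It is a disjoint union of paths with $\Delta^-\le1$ and $\lambda\le2$.
\end{lemma}

\begin{proof}
Loops are checked directly and then removed. Call a node \emph{even} or \emph{odd} according to its priority. Bucket sort the $N$ nodes by priority, and let $r(v)\in\{0,\dots,N-1\}$ be the rank of~$v$. For each node $v$ we put a root on level~$r(v)$. Each arc $(u,v)$ gets its own level above all roots. It has two vertices, an \emph{exit} of $u$ on the left and an \emph{entry} of $v$ on the right. If $v$ is even, one upward path leads from its root through all its entries and exits. If $v$ is odd, one upward path leads from its root through its entries, and a second one from its root through its exits.

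Suppose that the node $v$ of smallest rank on some cycle is even. Let $w$ have the second smallest rank on the cycle and put $t=r(w)$. For each node of the cycle, its entries and exits lie in one component of~$G_t$. Hence the root of $w$ and the child of the root of $v$ lie in one strong component of~$H_t$. Both belong to $X_t$, so there is no drawing by Lemma~\ref{lem:char}.

Conversely, suppose that a closed walk in $H_t$ visits distinct vertices $x,y\in X_t$. They are the lowest vertices of different components of~$G_t$. The walk therefore enters and leaves every component that it visits by level arcs, and these form a closed walk $W$ in~$D$. Each visited component contains an entry and an exit, so every odd node of $W$ has rank at least~$t$. In particular, every node of $W$ owns only one component of~$G_t$. The nodes owning $x$ and $y$ are thus distinct, and both have rank at most~$t$. So the smallest rank on $W$ is less than $t$, and it belongs to an even node. A cycle in $W$ through this node has even smallest priority.\qed
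\end{proof}

\section{Bounded and Unbounded Span}\label{sec:span}

We now allow arbitrary degrees. For span~2 we use Boolean variables for left-right relations, as Randerath et al.~\cite{Randerath} did for \textsc{Level Planarity}. In our case, transitivity needs only clauses with two literals.

\begin{lemma}\label{lem:span2}
For $\sigma\le2$, \OLP can be solved in time $O(\lambda n)$.
\end{lemma}

\begin{proof}
Call an edge \emph{short} if its span is~1 and \emph{long} otherwise. A long edge passes one \emph{middle} level. We reject if two edges between the same pair of levels have their lower and upper endpoints in strictly opposite orders. Otherwise, the long edges with a common middle level have a unique linear order $\prec$ that agrees weakly with the order of their lower endpoints and with that of their upper endpoints. In every drawing they pass the middle level in this order.

For every long edge $e$ and every vertex $w$ on its middle level $V_t$, let the variable $y_{e,w}$ state that $e$ passes to the left of~$w$. Every drawing satisfies these conditions:
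\begin{enumerate}[(i)]
\item $y_{e,w}\Rightarrow y_{e,w'}$ if $w'$ is the right neighbor of~$w$.
\item $y_{e',w}\Rightarrow y_{e,w}$ if $e'$ is the successor of $e$ in~$\prec$.
\item If a short edge joins $w$ to a vertex $w'$, and the endpoint $z$ of $e$ on the level of $w'$ differs from $w'$, then $y_{e,w}$ holds if and only if $z$ is left of~$w'$.
\item If $e$ ends in $v\in V_{t+1}$ and a long edge $f$ starts in $w$, then $y_{e,w}\Leftrightarrow\neg y_{f,v}$.
\end{enumerate}
Conversely, take an assignment that satisfies them. By (i), it puts each long edge into a gap of its middle level. We sort the edges within each gap by~$\prec$. By (ii), all long edges then pass the level in the order~$\prec$. Two short edges do not cross, by the initial test, and neither do two long edges with the same middle level. Condition (iii) prevents a short edge from crossing a long one, and (iv) handles long edges with consecutive middle levels. No other pairs share a strip.

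At most $6\lambda$ edges join any two levels. Hence we have a 2-CNF formula of size $O(\lambda n)$, which can be built and solved~\cite{APT} in that time.\qed
\end{proof}

The next algorithm is the left-to-right sweep of Bla\v zej et al.~\cite{Blazej}. Their time bound contains a factor $2^{\Theta(h^2)}$. We only count the states more carefully.

\begin{lemma}\label{lem:sweep}
\OLP can be solved in time $2^{O(n)}$, and also in time $n^{O(h+1)}$.
\end{lemma}

\begin{proof}
The \emph{positions} on level $t$ are its vertices and the $|V_t|+1$ gaps between and beside them. A \emph{separation} picks a position on each level. It \emph{uses} an edge if it picks both endpoints, and gaps on all levels in between. By~\cite[Sect.~2]{Blazej}, a drawing exists if and only if one can move from the leftmost separation to the rightmost one, advancing one level by one position in each step, so that every edge is used at some time.

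We search the states $(z,F)$, where $z$ is the current separation and $F$ is the set of edges used so far. A state is discarded if $z$ has moved past an endpoint of an edge outside~$F$. An edge with an endpoint that has not been reached is never in~$F$. Thus, given $z$, only the at most $3(h+1)$ edges between picked vertices are undetermined. This leaves at most $8^{h+1}\prod_t(2|V_t|+1)$ states. The product is at most $3^n$ and at most $(2n+1)^{h+1}$, and $h<n$.\qed
\end{proof}

\begin{lemma}\label{lem:bounded}
For constant $\sigma$, \OLP can be solved in time $2^{O(\sqrt{n\log n})}$. If $\lambda$ is constant as well, it can be solved in linear time.
\end{lemma}

\begin{proof}
Group the edges in $X_t$ by the levels of their two endpoints. In a drawing, each group meets $L_t$ in the lexicographic order of the endpoints. So $<_t$ is obtained by interleaving at most $\sigma^2$ known sequences, one of which is~$V_t$. This leaves at most $\sigma^{2|X_t|}$ \emph{candidates} for~$<_t$.

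Let $\theta=\sqrt{n\log n}$. Call $t$ a \emph{cut} if $|X_t|\le\theta$ or $t\in\{0,h\}$. Levels $0$ and $h$ have one candidate each, so every cut has $2^{O(\theta)}$ candidates. Consider consecutive cuts $t<t'$ and a candidate for each. Truncate the edges at $L_t$ and $L_{t'}$, and regard all elements of $X_t$ and $X_{t'}$ as vertices, ordered by the candidates. We call the candidates \emph{compatible} if the resulting ordered level graph between the two lines has a drawing. Then $\G$ has a drawing if and only if one can choose candidates for all cuts so that consecutive ones are compatible. This is a path problem in a layered graph.

Since $\sum_t|X_t|\le3\sigma n$, only $O(n/\theta)$ levels are not cuts. By Lemma~\ref{lem:sweep}, each compatibility test takes time $n^{O(n/\theta)}=2^{O(\theta)}$, which proves the first claim. If $\lambda$ is constant, then all sets $X_t$ have constant size. We make every level a cut and spend constant time per level.\qed
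\end{proof}

\section{Strand Systems}\label{sec:strands}

Our remaining reductions pass through an ordering problem. A \emph{strand system} consists of a set of \emph{strands} and a sequence of \emph{windows}. Each strand is \emph{present} in a nonempty interval of windows. Each window specifies the following data on its present strands:
\begin{itemize}
\item some sequences of distinct strands, called \emph{chains};
\item some pairwise disjoint ordered pairs $(P,P')$ of strands, called \emph{sockets}, with \emph{left wall} $P$ and \emph{right wall} $P'$;
\item a \emph{label} $\lL$, $\lR$ or $\lX$ for some of the strands that are not walls.
\end{itemize}
The two kinds of walls and the three labels are the five \emph{roles}. A \emph{solution} orders the present strands of each window linearly, so that the following holds.
\begin{enumerate}[(S1)]
\item Consecutive windows agree on the order of their common strands.
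\item Every chain appears in its given order.
\item For every socket $(P,P')$, the strand $P$ precedes $P'$. Between them there is nothing, or one labeled strand, or two strands labeled $\lL,\lR$ in this order.
\end{enumerate}
Thus a label admits a strand to the sockets of a window, and $\lX$ admits it only if it is alone. By (S1), two strands have the same relative order wherever both are present.

We need two types of systems. A system is \emph{sparse} if all chains have length~2 and, in each window, each role is held by at most one strand. It is \emph{$q$-periodic} if the strands are partitioned into $q$ \emph{families} such that each window has these properties:
\begin{enumerate}[(P1)]
\item There are $q$ chains. The $i$-th chain contains all present strands of family $i$, and possibly others.
\item The walls $P,P'$ of a socket belong to one family, and $P'$ is the next strand of that family after $P$ in the family's chain.
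\item Each role occurs in at most one family, and $\lL$ and $\lR$ do not occur in the same family.
\end{enumerate}

We realize a socket by two nested zigzags, between which only suitable zigzags fit. This idea goes back to the plugs and sockets of Br\"uckner and Rutter~\cite{BR}, which are also used in~\cite{Blazej}. To keep the span small, we give each family its own residue class of levels. Its strands can then be subdivided often without fixing their order relative to the other families.

\begin{lemma}\label{lem:strands}
Let $q$ be a constant. A sparse or $q$-periodic strand system can be transformed into an ordered level graph $\G$, a disjoint union of paths, that has a drawing if and only if the system has a solution.
\begin{enumerate}[(i)]
\item For a sparse system, $\lambda\le2$, and size and construction time are linear in the total number of strands, chains and windows.
\item For a $q$-periodic system with $W$ windows and at most $K$ present strands per window, $\sigma\le q$, and size and construction time are $O(WK)$.
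\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Paths and zones:}
The windows become horizontal slabs, stacked from bottom to top. Each slab is divided into \emph{zones} $1,\dots,14$, again from bottom to top. Each strand becomes a path from zone~1 of its first window to zone~14 of its last window. It runs upward through every window in which it has no role. In a window in which it has a role, a strand $Q$ consists of three monotone \emph{pieces}: $Q_1$ rises to an \emph{apex}, $Q_2$ descends from there to a \emph{valley}, and $Q_3$ rises again. The zones of the two turning vertices depend on the role:
\[
\begin{array}{l|ccccc}
 &\ \text{left wall}\ &\ \lL\ &\ \lR\ &\ \lX\ &\ \text{right wall}\\\hline
\text{apex}&13&\ 11\ &\ 10\ &\ 12\ &9\\
\text{valley}\ &7&6&5&4&3
\end{array}
\]
All edges are directed upward. For each chain, we subdivide its strands on a common level in zone~2 and order this level by the chain. For each socket $(P,P')$, we will force the pieces to pass zone~8 in the order
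\begin{equation}\label{eq:socket}
P_1,\ P'_1,\ P'_2,\ P_2,\ P_3,\ P'_3,
\end{equation}
see Figure~\ref{fig:socket}. The levels are specified next. Those that stay empty are deleted in the end, which neither affects the existence of a drawing nor increases any span.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=0.5cm,y=0.3cm]
\foreach \pos/\ap/\va/\nm/\lw in {0/13/7/P/1.3,1/11/6/{\mathsf l}/0.4,2/10/5/{\mathsf r}/0.4,3/9/3/P'/1.3}
 \draw[line width=\lw pt] (\pos,1) node[below]{$\strut\nm$}
 -- (\pos,\ap-0.4) -- (3.5,\ap) -- (7-\pos,\ap-0.4)
 -- (7-\pos,\va+0.4) -- (7.5,\va) -- (8+\pos,\va+0.4) -- (8+\pos,14);
\draw[dashed] (-1,8) -- (12,8) node[right]{$\ell$};
\end{tikzpicture}
\caption{A socket containing two strands labeled $\lL$ and $\lR$. The line $\ell$ lies in zone~8.}
\label{fig:socket}
\end{figure}

\textbf{Levels for sparse systems:}
Every end of a path, every apex, every valley and every chain gets a level of its own. If a window has a socket, then zone~8 has five levels, one for each consecutive pair in~\eqref{eq:socket}. On this level the two pieces are subdivided and ordered accordingly. This gives the bounds in~(i).

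\textbf{Levels for periodic systems:}
Each zone has $q$ levels, the $i$-th of which belongs to family~$i$. The ends, apices and valleys of a strand lie on levels of its family, and the strand is subdivided wherever it passes a level of its family. Hence $\sigma\le q$. In zone~2, the $i$-th level carries the $i$-th chain; by (P1), this orders all vertices of that level. Every other level of family $i$ contains only vertices of family~$i$. To order them, list the strands of the family as in its chain. Replace the two walls of each socket by the sequence~\eqref{eq:socket}, which is possible by (P2), and replace each labeled strand $Q$ by $Q_1,Q_2,Q_3$. Then keep the items that meet the level. Two pieces that share a turning vertex on this level are adjacent in the resulting list. Each strand has $O(1)$ vertices per window, which gives the bounds in~(ii).

In both constructions, strands with the same role in a window have their apices on the same level.

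\textbf{From a drawing to a solution:}
Fix a window. Choose horizontal lines $\ell^-$ between zones 2 and~3, $\ell$ in zone~8, and $\ell^+$ between zones 13 and~14. The present strands traverse the strip from $\ell^-$ to $\ell^+$ as disjoint simple arcs and meet each of these two lines once. They therefore have the same order on both lines, and we assign this order to the window. Outside these strips all strands are monotone, so (S1) and (S2) hold.

Consider a socket $(P,P')$. We denote the point where a piece crosses $\ell$ by the name of the piece. By~\eqref{eq:socket}, $P$ precedes~$P'$. Let $R$ be the part of the strip between $P$ and $P'$, a closed topological disk. The line $\ell$ changes sides of a wall at each crossing. Hence $\ell\cap R$ consists of the segments $P_1P'_1$, $P'_2P_2$ and $P_3P'_3$. They are disjoint, each joins $P$ to $P'$, and $P$ meets them in this order. So each of them separates the bottom of $R$ from its top, and a strand $Q$ in $R$ must meet all three, in this order. Thus $Q$ has a role, and it meets the $i$-th segment exactly once, in~$Q_i$.

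Let $Q$ precede $Q'$ in $R$, where we include the walls. On each segment $Q$ is closer to $P$ than $Q'$ is. The order along $\ell$ is therefore $Q_1,Q'_1,Q'_2,Q_2,Q_3,Q'_3$. Above $\ell$, the arc from $Q_1$ to $Q_2$ encloses the arc from $Q'_1$ to~$Q'_2$. Below $\ell$, the arc from $Q'_2$ to $Q'_3$ encloses the arc from $Q_2$ to~$Q_3$. Consequently, both the apex and the valley of $Q'$ are strictly lower than those of~$Q$. No role occurs twice in $R$, and by the table, the sequence of roles strictly between the walls is empty, a single label, or $\lL,\lR$. This is~(S3).

\textbf{From a solution to a drawing:}
Divide each window into vertical columns, following its order. A socket and the strands between its walls share one column, and every other strand has its own. Strands without a role are drawn vertically. Every other column holds strands $Q^1,\dots,Q^k$ whose apices and valleys get strictly lower from left to right, by~(S3). We place their pieces on vertical lines in the order
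\[
Q^1_1,\dots,Q^k_1,\quad Q^k_2,\dots,Q^1_2,\quad Q^1_3,\dots,Q^k_3
\]
and join them by flat wedges at the apices and valleys, as in Figure~\ref{fig:socket}. This creates no crossings. By (S1), consecutive windows can be connected by non-crossing segments.

The chain levels are ordered correctly by (S2), and all sockets obey~\eqref{eq:socket}. For sparse systems there is nothing else to check. In a periodic system, (P2) and (P3) imply that two strands of one family share a column only if they are the walls of a socket. Hence the pieces of each family appear in the order that we used to define~$\chi$.\qed
\end{proof}

\section{Hardness of Ordered Level Planarity}\label{sec:hard}

Each of the following systems has strands $a_0,\dots,a_m$ that are present in all windows. The chains force them into this order and force all other strands between $a_0$ and~$a_m$. We call the space between $a_{j-1}$ and $a_j$ \emph{corridor}~$j$. By (S1), a strand never changes its corridor.

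For a formula with variables $x_1,\dots,x_N$, we let $m=2N$, and we number the literals $x_i$ and $\neg x_i$ by $2i-1$ and~$2i$. A strand $b_i$ will occupy the corridor of the false literal of~$x_i$. In the first reduction, each clause chooses the corridor of a true literal, just as the clause edges in~\cite{KR} choose a tunnel.

\begin{lemma}\label{lem:hardA}
Satisfiability of a bounded formula with $N$ variables reduces in polynomial time to \OLP on a disjoint union of paths with $\lambda\le2$ and $n=O(N)$.
\end{lemma}

\begin{proof}
There are $2N$ windows. The strands are $a_0,\dots,a_{2N}$, the strands $b_1,\dots,b_N$, and one strand for each of the at most $4N$ clauses. All are present throughout. The first window has the chains $(a_{j-1},a_j)$ for all $j$, and $(a_0,Q)$ and $(Q,a_{2N})$ for every variable or clause strand~$Q$. Window $j$ has the socket $(a_{j-1},a_j)$. In this window $b_{\lceil j/2\rceil}$ is labeled $\lX$, and the at most two clauses containing literal $j$ get distinct labels from $\{\lL,\lR\}$. The system is sparse.

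In a solution, $b_i$ lies in corridor $2i-1$ or $2i$, because the other corridors do not admit it. Declare the literal of this corridor false. Likewise, each clause strand lies in the corridor of one of its literals. This corridor cannot also contain the strand labeled $\lX$, so the literal is true. Conversely, given a satisfying assignment, put each $b_i$ into the corridor of its false literal and each clause into the corridor of one of its true literals. Order two clauses in the same corridor by their labels. This is a solution. Lemma~\ref{lem:strands}(i) completes the proof.\qed
\end{proof}

With bounded span, every window costs $\Theta(N)$ vertices, so we can afford only $O(N/\log N)$ windows. As is common in lower bounds under ETH, we let a single choice serve a group of $\Theta(\log N)$ clauses. Here the choice is the offset of a rigid row of strands that slides across the corridors.

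\begin{lemma}\label{lem:hardB}
Satisfiability of a bounded formula with $N$ variables reduces in polynomial time to \OLP on a disjoint union of paths with $\sigma\le3$ and $n=O(N^2/\log N)$.
\end{lemma}

\begin{proof}
Assume that $N\ge9$, and let $k=\lfloor\frac12\log_3N\rfloor$ and $T=3^k\le\sqrt N$. We add $T$ unused variables at each end of the list of variables. This at most doubles their number, which we continue to call~$N$. By repeating literals, we give every clause three literals, in \emph{slots} $0,1,2$.

\textbf{Groups:}
Two clauses are \emph{close} if, in some slot, the numbers of their literals differ by less than~$T$. Each clause is close to fewer than $12T$ others. We partition the clauses into groups of at most $k$ clauses, no two of which are close. This is done greedily, opening a new group only if the next clause fits into no existing one. At that moment fewer than $12T$ groups are not full. Hence we obtain at most $4N/k+12T=O(N/\log N)$ groups.

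\textbf{Strands and chains:}
The first family is $a_0,\dots,a_{2N}$, and the second is $b_1,\dots,b_N$. Both are present throughout. Each group gets seven consecutive windows and new strands $c_1,\dots,c_K$ of the third family, where $K=2N-T+1$. These strands are present in exactly these windows. Each of the seven windows has the chains
\[
(a_0,a_1,\dots,a_{2N}),\quad
(a_0,b_1,a_2,b_2,a_4,\dots,b_N,a_{2N}),\quad
(a_0,c_1,\dots,c_K,a_{2N}).
\]

\textbf{Sockets and labels:}
Windows 1 and 2 of a group have the sockets $(a_{j-1},a_j)$ for all odd and all even $j$, respectively. In both, every $b_i$ is labeled $\lL$ and every $c_i$ is labeled~$\lR$.

Windows 3 and 4 have the sockets $(c_i,c_{i+1})$ for all odd and all even $i$, respectively. In both, every $a_j$ is labeled $\lL$ and every $b_i$ is labeled~$\lR$.

Window $5+p$ tests slot $p\in\{0,1,2\}$. For the $r$-th clause of the group, let $j$ be the literal in slot~$p$. We create the socket $(a_{j-1},a_j)$, and we give the label $\lX$ to $c_{j-z}$ for every $z\in\{0,\dots,T-1\}$ whose $r$-th ternary digit is~$p$. These strands exist because $2T<j\le2N-2T$. All remaining $c_i$ are labeled $\lR$, and all $b_i$ are labeled~$\lL$. As no two clauses of the group are close, their sockets are disjoint, and so are their index ranges $\{j-T+1,\dots,j\}$.

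The system is 3-periodic and has $O(N/\log N)$ windows with $O(N)$ present strands each. By Lemma~\ref{lem:strands}(ii), it remains to show that it has a solution if and only if the formula is satisfiable.

\textbf{Correctness:}
Consider a solution. By the second chain, $b_i$ lies in corridor $2i-1$ or~$2i$. Declare the literal of this corridor false. Now fix a group. Windows 1 and 2 force at least one $a_j$ between $c_i$ and $c_{i+1}$, and windows 3 and 4 allow at most one. Hence there is an offset $z$ such that every $c_i$ lies in corridor $i+z$. The third chain gives $0\le z<T$. For the $r$-th clause, let $p$ be the $r$-th ternary digit of $z$, and let $j$ be its literal in slot~$p$. In window $5+p$, corridor $j$ is a socket and contains the strand $c_{j-z}$, which is labeled~$\lX$. So it contains no $b_i$, and literal $j$ is true.

Conversely, take a satisfying assignment and put each $b_i$ into the corridor of its false literal. For each group choose $z\in\{0,\dots,T-1\}$ such that, for each $r$, the $r$-th digit of $z$ is a slot with a true literal in the $r$-th clause. Put $c_i$ into corridor $i+z$, to the right of the variable strand if there is one. Then (S1) and (S2) hold. In windows 1 and 2, a socket contains at most one strand of the second family, followed by at most one of the third. In windows 3 and 4, the socket $(c_i,c_{i+1})$ contains $a_{i+z}$, followed by at most one variable strand. Both patterns satisfy~(S3).

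In window $5+p$, the socket $(a_{j-1},a_j)$ of the $r$-th clause contains $c_{j-z}$, possibly preceded by a variable strand. This is allowed if $c_{j-z}$ is labeled~$\lR$. If it is labeled $\lX$, then this label stems from the $r$-th clause, since the index ranges are disjoint. So the $r$-th digit of $z$ is $p$, literal $j$ is true, and $c_{j-z}$ is alone in the socket.\qed
\end{proof}

Two families suffice to search for an orthogonal pair. The reduction aligns two sequences, in the spirit of Bringmann's lower bound for the Fr\'echet distance~\cite{Bringmann}.

\begin{lemma}\label{lem:hardC}
\textsc{Orthogonal Vectors} reduces in time $O(Nd)$ to \OLP on a disjoint union of paths with $\sigma\le2$.
\end{lemma}

\begin{proof}
There are $2d+2$ windows. The two families are $a_0,\dots,a_{N+1}$ and $b_0,\dots,b_N$. The strands $b_1,\dots,b_{N-1}$ are present from window~3 on, and all others throughout. In each window, the first chain is $(a_0,\dots,a_{N+1})$. The second consists of $a_0$, the present $b_j$ in the order of their indices, and~$a_{N+1}$.

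Windows 1 and 2 have the sockets $(a_{i-1},a_i)$ for all odd and all even $i$, respectively. In both, $b_0$ and $b_N$ are labeled~$\lX$. Every coordinate $r$ gets two further windows. They have the sockets $(b_{j-1},b_j)$ with $w_j[r]=1$, for odd and for even $j$, respectively. In both, the strands $a_i$ with $1\le i\le N$ and $u_i[r]=0$ are labeled~$\lX$. The system is 2-periodic.

In a solution, $b_0$ and $b_N$ lie in different corridors, by windows 1 and~2. So some $a_i$ with $1\le i\le N$ lies between them, and from window~3 on it lies between $b_{j-1}$ and $b_j$ for a fixed~$j$. By (S3), $w_j[r]=1$ implies $u_i[r]=0$ for all $r$, so $u_i$ and $w_j$ are orthogonal. Conversely, if $u_i$ and $w_j$ are orthogonal, then the order
\[
a_0,\dots,a_{i-1},\ b_0,\dots,b_{j-1},\ a_i,\ b_j,\dots,b_N,\ a_{i+1},\dots,a_{N+1},
\]
restricted to the present strands of each window, is a solution. Now apply Lemma~\ref{lem:strands}(ii).\qed
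\end{proof}

We can now prove Theorem~\ref{thm:main}. The orders $<_t$ certify membership in $\mathcal{NP}$. Part (a) follows from Lemmas~\ref{lem:sweep} and~\ref{lem:hardA}. Part (b) follows from Lemmas~\ref{lem:bounded} and~\ref{lem:hardB}, since $n=O(N^2/\log N)$ implies $\sqrt{n\log n}=O(N)$. Part (c) follows from Lemmas~\ref{lem:span2} and~\ref{lem:hardC}, and part (d) from Lemmas~\ref{lem:forest} and~\ref{lem:parity}. For (e), the cases $\bar\lambda=1$, $\bar\sigma=1$ and $\bar\Delta^-=\bar\Delta^+=1$ are solved in~\cite{KR}. In every other case outside (a)--(d), $\bar\sigma$ is finite, and $\delta=1$ or $\bar\lambda$ is finite. Then Lemma~\ref{lem:forest} or Lemma~\ref{lem:bounded} gives linear time.

Klemz and Rote~\cite[Lemma~1, Theorems~3 and~4]{KR} reduce \OLP with $\Delta=\lambda=2$ to each of the three problems in Theorem~\ref{thm:others}. Their reductions run in polynomial time and increase the number of vertices by a constant factor. Together with Lemma~\ref{lem:hardA}, this proves Theorem~\ref{thm:others}.

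\end{document}
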